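\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\title[Ghys's conjecture and natural boundaries]{Ghys's conjecture for vector fields with meromorphic solutions on simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

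\begin{abstract}
We prove Ghys's conjecture on second jets, in every dimension, for vector fields whose solutions are meromorphic on simply connected domains of the Riemann sphere, natural boundaries being allowed. The main step is a substitute for the Camacho--Sad theorem that holds at every isolated nilpotent zero.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

A conjecture of Ghys predicts that a semicomplete holomorphic vector field, that is, one whose solutions are single-valued, has a nonzero second jet at each of its isolated zeros (see \cite{rebelo}). Rebelo proved it in dimension $2$ (\cite{rebelo}), and the corresponding germs were classified in \cite{ghys_rebelo}. The argument consists in restricting the vector field to a \emph{separatrix}, a germ of invariant curve through the zero, which exists by the theorem of Camacho and Sad \cite{camacho_sad}.

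From dimension $3$ on, there are vector fields without separatrices (\cite{gml}), and progress has been limited to special situations; see for instance \cite{rr_sep,rr_unif}. On singular surfaces, even complete vector fields may fail to have a separatrix (\cite{guillot_kato}). Another difficulty in higher dimension is that a single-valued solution may have a natural boundary. This happens for the equations of Halphen and Chazy, whose general solutions are meromorphic in a round disc of the Riemann sphere (see \cite{guillot_halphen}). The following condition allows for this behavior.

\begin{defn}\label{def:P}
Let $X$ be a holomorphic vector field on a ball $B\subset\bC^n$. We say that $X$ has \emph{property \textup{(P)}} if, for every germ of solution $y\colon(\bC,0)\to B$, the coordinates of $y$ extend meromorphically to a simply connected domain $\Omega\subset\bP^1$ that contains every path in $\bC$ along which $y$ can be continued inside $B$.
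\end{defn}

Property (P) implies semicompleteness, and it passes to smaller balls. It holds when all solutions are meromorphic in the plane, and also when each solution is meromorphic up to a connected natural boundary in $\bP^1$. The vector field is not required to be algebraic, nor to extend beyond $B$.

\begin{thm}[Ghys's conjecture under property (P)]\label{thm:main}
Let $X$ be a holomorphic vector field with an isolated zero at $0\in\bC^n$, and suppose that $X$ has property \textup{(P)} on a ball centered at $0$. Then $X$ has a separatrix at $0$, and its second jet at $0$ is nonzero.
\end{thm}

We deduce this from a statement in which nothing is assumed about the solutions. Let $B$ be a ball centered at $0$ such that $X$ is holomorphic near $\overline B$ and has no other zero in $\overline B$. For $x\in B$, let $R(x)$ be the radius of the largest disc centered at $t=0$ on which the solution with initial value $x$ is defined and takes its values in $B$.

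\begin{thm}\label{thm:winding}
Suppose that the linear part of $X$ at the isolated zero $0$ is nilpotent, and let $M\ge 1$. Then there is a connected set $\Gamma$ of pairs $(x,\tau)\in(B\setminus\{0\})\times\bC^*$, on which $|\tau|$ is unbounded, with the following property. For every $(x,\tau)\in\Gamma$, the solution of
\begin{equation}\label{eq:gamma}
\gamma'(w)=\tau e^w\,X(\gamma(w)),\qquad \gamma(0)=x,
\end{equation}
is defined on the disc $|w|\le M$, takes its values in $B$, and satisfies
$$e^{-1/M}\,|\tau e^w|\le R(\gamma(w))\le e^{1/M}\,|\tau e^w|.$$
\end{thm}

Here $\gamma$ is a solution of $X$ written in the variable $w=\log(t/\tau)$. Thus there are solutions close to the origin that can be followed as many times as we please around the place where they leave $B$, just as solutions on a separatrix can, and they come in a connected family. When the solutions are single-valued, we obtain a vanishing cycle.

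\begin{cor}\label{cor:cycle}
Suppose moreover that $X$ is semicomplete on $B$, and let $M\ge1$. Then there is a connected family of solutions defined on annuli $e^{-M}|\tau|\le|t|\le e^M|\tau|$, with $|\tau|$ unbounded, which tend uniformly to $0$ as $|\tau|\to\infty$, and whose core circles are not null-homotopic in the leaves of $X_{|B}$. In particular, a semicomplete vector field has leaves that are not simply connected near each isolated nilpotent zero.
\end{cor}

We do not prove the conjecture for all semicomplete vector fields. In order to pass from the vanishing cycle to a separatrix, we need the cycle to bound a meromorphic disc on one of its two sides, and this is where property (P) is used.

The proof of Theorem \ref{thm:winding} adapts Bott's vanishing argument (\cite{bott,baum_bott}), which also underlies the Camacho--Sad index formula. No resolution of singularities is involved: the nonzero self-intersection of an exceptional divisor is replaced by the Monge--Amp\`ere mass of $-\log R$ at the origin. The use of plurisubharmonic functions attached to the domains of the solutions goes back to Suzuki \cite{suzuki}; see also \cite{brunella}.

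\medskip

Here is the plan of the paper. Section \ref{sec:prelim} gives the basic properties of $R$ and an estimate for Monge--Amp\`ere masses. In Section \ref{sec:affine} we let the affine group act by changes of time, and we construct test functions. Section \ref{sec:bott} contains the vanishing argument (see Proposition \ref{prop:main}). The results stated above are proved in Section \ref{sec:proof}.

\medskip

\noindent{\bf Notation and conventions.}
After a homothety, $B$ is the unit ball of $\bC^n$. The vector field $X$ is holomorphic near $\overline B$ and vanishes there only at $0$. We write $\phi_t(x)$, $|t|<R(x)$, for the solution with initial value $x$. We abbreviate plurisubharmonic to psh, and set $dd^c=i\partial\dbar$. The letter $C$ stands for positive constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\begin{say}[The exit radius]
Set $u=-\log R\colon B\to[-\infty,+\infty)$.
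\end{say}

\begin{lemma}\label{lemma:R}
\begin{enumerate}
\item We have $R(x)\le 1/|X(x)|$.
\item If $x\neq0$ and $|t|<R(x)$, then $|R(\phi_t(x))-R(x)|\le|t|$. Moreover,
$$\min_{|t|=s}R(\phi_t(x))=R(x)-s\qquad\text{for }0\le s<R(x).$$
\item The function $u$ is continuous and psh, and it tends to $+\infty$ at $\partial B$.
\item If the linear part of $X$ at $0$ is nilpotent, then $u(x)\le\frac1{2n-1}\log|x|+C$ near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is Cauchy's inequality, and the first part of (2) follows by comparing discs. The solution $\phi_t(x)$ has bounded derivative, and so it extends continuously to $|t|\le R(x)$. If it stayed in $B$ there, it would extend to a larger disc. Hence it reaches $\partial B$ at some point $t_0$ with $|t_0|=R(x)$. Taking $t$ on the segment $[0,t_0]$ gives the second part of (2).

The function $R$ is lower semicontinuous because solutions depend continuously on initial values. Suppose that $x_j\to x\in\overline B$ and $R(x_j)\ge r>0$. By Montel's theorem, the solution through $x$ maps the disc $|t|<r$ to $\overline B$. By the maximum principle it maps this disc to $B$, since $X$ has no zero on $\partial B$. Thus $R$ is continuous, and tends to $0$ at $\partial B$.

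Let $z\mapsto x(z)$ be a holomorphic map from a neighborhood of the closed unit disc to $B$, and let $h$ be a polynomial with $u(x(z))\le\operatorname{Re}h(z)$ for $|z|=1$. Set $s_0=\min_{|z|\le1}R(x(z))|e^{h(z)}|$. We have to show that $s_0\ge1$. Suppose that $s_0<1$. For $|s|<s_0$, the map $z\mapsto\phi_{se^{-h(z)}}(x(z))$ is holomorphic on the closed disc. Its norm on $|z|=1$ is bounded by a constant smaller than $1$ and independent of $s$, and the same bound then holds for $|z|\le1$. At a point where $s_0$ is attained, the solution therefore does not reach $\partial B$. This contradiction proves (3).

Let $A$ be the linear part of $X$. If $A$ is nilpotent, then $\|e^{tA}\|\le C_0T^{n-1}$ for $|t|\le T$ and $T\ge1$. As long as $|\phi_s(x)|\le2C_0T^{n-1}|x|$ on the segment $[0,t]$, variation of constants gives
$$|\phi_t(x)|\le C_0T^{n-1}|x|+CT^{3n-2}|x|^2.$$
The assumed bound thus persists for $|t|\le T$ if $T^{2n-1}|x|$ is small enough. This proves (4).
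\end{proof}

\begin{say}[Monge--Amp\`ere operators]\label{say:MA}
We use the following facts from \cite{bedford_taylor} and \cite[Chapter III, \S\S3, 4 and 7]{demailly}. If $F_1,\ldots,F_k$ are continuous psh functions, then $dd^cF_1\wedge\cdots\wedge dd^cF_k$ is a closed positive current. It is additive in each $F_i$, and it is weakly continuous under locally uniform convergence. In particular, Stokes' formula extends to such currents by regularization.

The measure $(dd^cu)^n$ is also defined, and locally finite, for a psh function $u$ that is locally bounded away from one point. It is the weak limit of the measures attached to the decreasing regularizations of $u$. By Demailly's comparison theorem, it charges the origin as soon as $u\le a\log|x|+C$ near $0$ for some $a>0$. By Lemma \ref{lemma:R}, if the linear part of $X$ is nilpotent, then
\begin{equation}\label{eq:mass}
m_0:=(dd^cu)^n(\{0\})>0.
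\end{equation}
\end{say}

\begin{say}[Shells]
On $B\times\bC^*$, with coordinates $(x,\zeta)$, consider the psh function and the $(1,1)$-form
$$G=u(x)+\log|\zeta|,\qquad \beta=\frac{i\,d\zeta\wedge d\bar\zeta}{|\zeta|^2}.$$
We set $S_c=\{|G|\le c\}$ and $S_c[L,L']=S_c\cap\{L\le\log|\zeta|\le L'\}$. The latter set is compact when $L$ and $L'$ are finite. The shells $S_c$ are disjoint from $\{x=0\}$.
\end{say}

\begin{lemma}\label{lemma:mass}
Let $\Phi$ be a bounded continuous psh function on $\{|G|<4\}$. Then
$$\sup_{L\ge2}\int_{S_1[L,L+1]}(dd^c\Phi)^n\wedge\beta<\infty
\qquad\text{and}\qquad
\int_{S_1[2,\infty]}(dd^c\Phi)^{n+1}<\infty.$$
\end{lemma}

\begin{proof}
We may assume that $0\le\Phi\le1$. Choose a smooth convex nondecreasing function $\psi$ that is constant on $(-\infty,-6]$, affine on $[6,\infty)$, and equal to $(s+5)^2$ for $|s|\le4$. Then $\Psi=\psi(G)$ is continuous and psh on $B\times\bC^*$. Note that $\psi(s)-(10s+30)=s^2-5$ for $|s|\le4$. Hence the function
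$$\widetilde\Phi=\max(\Phi+10G+30,\Psi)$$
equals $\Phi+10G+30$ on $S_2$, and equals $\Psi$ where $3\le|G|<4$. We extend it by $\Psi$ to a continuous psh function on $B\times\bC^*$. It suffices to prove the two estimates for $\widetilde\Phi$. The difference $\widetilde\Phi-\Psi$ is bounded and supported in $S_3$.

Fix $\zeta$ with $|\zeta|\ge1$. Near the boundary of $\{G(\cdot,\zeta)<7\}$, the function $\Psi(\cdot,\zeta)$ differs from $\psi'(6)u$ by a constant. So its Monge--Amp\`ere mass on this set is at most $\psi'(6)^n\int_{\{u<7\}}(dd^cu)^n$, which is finite. Let $h(\zeta)\ge0$ be smooth with compact support in $\{|\zeta|>1\}$. Since $h\beta$ is closed, Stokes' formula gives, for $0\le k\le n$,
\begin{equation}\label{eq:slices}
\int_{\{G<7\}}(dd^c\widetilde\Phi)^k\wedge(dd^c\Psi)^{n-k}\wedge h\beta
=\int_{\{G<7\}}(dd^c\Psi)^n\wedge h\beta\le C\int_{\bC^*}h\beta.
\end{equation}
The first estimate is the case $k=n$.

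A direct computation for smooth $u$, followed by regularization, gives
$$(dd^c\Psi)^{n+1}=\frac{n+1}4\,\psi'(G)^n\,\psi''(G)\,(dd^cu)^n\wedge\beta.$$
Integrating first in $\zeta$, we see that the mass of this measure on $\{|\zeta|\ge1\}$ is at most $C\int_{\{u\le6\}}(dd^cu)^n<\infty$. Now take for $h$ a function of $\log|\zeta|$ with values in $[0,1]$, equal to $1$ on $[2,L]$, supported in $[1,L+1]$, and with second derivative bounded independently of $L$. Then
$$\int h\,\big((dd^c\widetilde\Phi)^{n+1}-(dd^c\Psi)^{n+1}\big)
=\sum_{k=0}^n\int(\widetilde\Phi-\Psi)\,dd^ch\wedge(dd^c\widetilde\Phi)^k\wedge(dd^c\Psi)^{n-k}.$$
The form $dd^ch$ is bounded by $C\beta$, and it is supported where $\log|\zeta|\in[1,2]\cup[L,L+1]$. By \eqref{eq:slices}, the right hand side is bounded independently of $L$. The second estimate follows.
\end{proof}

\section{Affine changes of time, and admissible functions}\label{sec:affine}

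\begin{say}[The action of the affine group]\label{say:action}
We regard a point $p=(x,\zeta)$ as the germ $t\mapsto\phi_{\zeta t}(x)$. An affine map $g(t)=\alpha+\lambda t$ acts on the right by composition:
$$p\cdot g=(\phi_{\alpha\zeta}(x),\lambda\zeta).$$
This is defined when $|\alpha|<e^{-G(p)}$, and it is holomorphic in $(p,g)$. By Lemma \ref{lemma:R}\,(2),
\begin{equation}\label{eq:lip}
\big|\,|\lambda|e^{-G(p\cdot g)}-e^{-G(p)}\big|\le|\alpha|.
\end{equation}
The action is generated by the holomorphic vector fields
$$Y=\zeta X\qquad\text{and}\qquad Z=\zeta\,\partial_\zeta.$$
For $V=aY+bZ$ with $(a,b)\in\bC^2$, we set $\|V\|^2=|a|^2+|b|^2$. The local flow of $V$ is $p\mapsto p\cdot\exp(wV)$, where $\exp(wV)$ is the affine map with $\alpha=a\int_0^we^{bs}ds$ and $\lambda=e^{bw}$.

We fix a compact neighborhood $\sU$ of the identity in the affine group, small enough that for all $p\in S_4$ and $g,g'\in\sU$ the points $(p\cdot g)\cdot g'$ and $p\cdot(gg')$ are defined and equal, and $|G(p\cdot g)-G(p)|\le\frac12$. We also fix $\delta\in(0,1]$ such that the compact set
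$$\sU'=\{\exp(wV):\|V\|=1,\ |w|\le\delta\}$$
lies in the interior of $\sU$.
\end{say}

\begin{defn}
A real function $f$ on $\{|G|<5\}$ is \emph{admissible} if it is the difference of two bounded continuous psh functions, and if $\sup_{p\in S_4}|f(p\cdot g)-f(p)|\to0$ as $g$ tends to the identity. We endow the space of admissible functions with the supremum norm.
\end{defn}

By \eqref{eq:lip}, the function $G$ is admissible. Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. For $g\in\sU$, set
$$T_gf(p)=\chi(G(p))^2f(p\cdot g),$$
with the understanding that $T_gf=0$ outside $S_3$.

\begin{lemma}\label{lemma:T}
If $f$ is admissible, then so is $T_gf$. For each integer $K\ge0$, the set
$$\sK_K=\{T_g^kG:g\in\sU,\ 0\le k\le K\}$$
is compact.
\end{lemma}

\begin{proof}
On $\{|G|<4\}$, the function $f(p\cdot g)$ is a difference of bounded continuous psh functions, which we may take to be nonnegative. Let $F$ be one of them, and let $H$ be either $F^2$ or $F^2+F$. Suppose first that $F$ and $G$ are smooth, and write $\chi$ for $\chi(G)$. We have $dd^cH\ge2i\,\partial F\wedge\dbar F$. By the Cauchy--Schwarz inequality, the mixed terms in $dd^c(\chi^2H)$ are bounded from below by $-\chi^2\,i\,\partial F\wedge\dbar F-C\,i\,\partial G\wedge\dbar G$. Therefore
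$$dd^c(\chi^2H)\ge-C(i\,\partial G\wedge\dbar G+dd^cG)\ge-C_1\,dd^ce^G,$$
where $C_1$ depends only on $\chi$ and $\sup F$. By local regularization, $\chi^2H+C_1e^G$ is psh in general. Subtracting the two functions so obtained, we see that $\chi^2F$ is a difference of bounded continuous psh functions on $\{|G|<5\}$. Hence so is $T_gf$.

The identity $(p\cdot g')\cdot g=(p\cdot g)\cdot(g^{-1}g'g)$, for $g'$ close to the identity, gives the required uniform continuity of $T_gf$. Similarly, $p\cdot g'=(p\cdot g)\cdot(g^{-1}g')$ for $g'$ close to $g$, and so $g\mapsto T_gf$ is continuous. As the operators $T_g$ have norm at most $1$, the maps $g\mapsto T_g^kG$ are continuous on $\sU$.
\end{proof}

\begin{say}[Averages]\label{say:averages}
Let $dg$ be a left Haar measure on the affine group. An \emph{average} is a function on $\{|G|<4\}$ of the form
$$f_\kappa(p)=\int f(p\cdot g)\,\kappa(g)\,dg,$$
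where $f$ is admissible and $\kappa$ is a smooth real function supported in the interior of $\sU$. We use the same notation for complex-valued $\kappa$.

Set $\kappa^g(g')=\kappa(g^{-1}g')$. Then $f_\kappa(p\cdot g)=f_{\kappa^g}(p)$ whenever $g\in\sU$, the point $p\cdot g$ lies in $\{|G|<4\}$, and $\kappa^g$ is supported in $\sU$. Hence averages are smooth along the orbits, and
\begin{equation}\label{eq:derivative}
Vf_\kappa=f_{\kappa_V},\qquad\text{where }\kappa_V=\frac{\partial}{\partial w}\Big|_{w=0}\kappa^{\exp(wV)}.
\end{equation}
Split $f$ into its two psh parts, and split the real and imaginary parts of the kernels into positive and negative parts. We find that $f_\kappa$, as well as the real and imaginary parts of $Yf_\kappa$ and $Zf_\kappa$, are differences of bounded continuous psh functions on $\{|G|<4\}$.
\end{say}

Finitely many averages suffice to detect an approximate symmetry of a compact set of admissible functions.

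\begin{lemma}\label{lemma:detect}
Let $\sK$ be a compact set of admissible functions, and let $\eta>0$. Then there are averages $f_1,\ldots,f_m$ and $\eps>0$ with the following property. If $p\in S_1$, $\|V\|=1$ and $\sum_i|Vf_i(p)|^2\le\eps$, then
$$|f(p\cdot\exp(wV))-f(p)|\le\eta\qquad\text{for all }f\in\sK\text{ and }|w|\le\delta.$$
\end{lemma}

\begin{proof}
Replacing $\sK$ by a finite $\eta/3$-net and $\eta$ by $\eta/3$, we reduce to the case of a single function $f$. Choose $\kappa\ge0$ of integral $1$, supported so close to the identity that $|f_\kappa-f|\le\eta/4$ on $S_2$, and that $\kappa^g$ is supported in the interior of $\sU$ for all $g\in\sU'$. For $g=\exp(wV)\in\sU'$ we have
$$\frac{\partial}{\partial w}f_\kappa(p\cdot\exp(wV))=Vf_{\kappa^g}(p).$$
By \eqref{eq:derivative}, the functions $Yf_{\kappa^g}$ and $Zf_{\kappa^g}$ depend continuously on $g\in\sU'$ for the supremum norm. Thus there are $g_1,\ldots,g_m\in\sU'$ such that, setting $f_i=f_{\kappa^{g_i}}$, each $Vf_{\kappa^g}$ with $\|V\|=1$ is within $\eta/16$ of some $Vf_i$. Take $\eps=(\eta/16)^2$. Under the hypothesis of the lemma, the real function $w\mapsto f_\kappa(p\cdot\exp(wV))$ has gradient at most $\eta/4$ on $|w|\le\delta$. The conclusion follows, since $\delta\le1$.
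\end{proof}

\section{Bott's vanishing argument}\label{sec:bott}

\begin{say}\label{say:q}
Let $f_1,\ldots,f_m$ be averages, and let $\eps>0$ be such that $\sum_i|Yf_i|^2\ge\eps$ on $S_1$. We define continuous functions on $S_1$ by
$$\mu=-\frac{\sum_iZf_i\;\overline{Yf_i}}{\sum_i|Yf_i|^2},\qquad v_i=Zf_i+\mu\,Yf_i,\qquad q=\sum_i|v_i|^2.$$
Note that
\begin{equation}\label{eq:orth}
\sum_i\overline{v_i}\;Yf_i=0\qquad\text{and}\qquad\sum_i\overline{v_i}\;Zf_i=q.
\end{equation}
Where $q$ is small, the vector field $Z+\mu Y$ nearly annihilates all the $f_i$.

We will use two elementary facts. First, if $V$ is a holomorphic vector field and $\theta$ is a smooth $(1,0)$-form such that $\theta(V)$ is constant, then the contraction $\iota_V\dbar\theta$ vanishes. Second, on $B\times\bC^*$, a form of bidegree $(n+1,k)$ whose contraction with a nonzero $(1,0)$-vector vanishes is itself zero.
\end{say}

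The following proposition is the heart of the paper.

\begin{prop}\label{prop:main}
Suppose that the linear part of $X$ at $0$ is nilpotent. Then the closed set
$$\sR=\{p\in S_1:|\zeta|\ge1,\ q(p)\le\eps\}$$
has a connected component on which $|\zeta|$ is unbounded.
\end{prop}

\begin{proof}
Suppose not. Then every connected component of $\sR$ is compact.

By \ref{say:averages}, there are bounded continuous psh functions $P_1,\ldots,P_r\ge1$ on $\{|G|<4\}$ such that $G$, the $f_i$, and the real and imaginary parts of the $Yf_i$ and $Zf_i$ are all differences of two of them. Set $\Phi=\sum_jP_j^2$ and
$$e_L=\int_{S_1[L,\infty]}(dd^c\Phi)^{n+1}.$$
By Lemma \ref{lemma:mass}, $e_L\to0$ as $L\to\infty$. We will show that
\begin{equation}\label{eq:goal}
m_0\le C\big(e_L+\sqrt{e_L}\big)\qquad\text{for all }L\ge2,
\end{equation}
with $C$ independent of $L$. This contradicts \eqref{eq:mass}.

Fix $L\ge2$. In a locally compact Hausdorff space, every compact connected component is contained in a compact open set. Hence there is a compact open subset $\sR'$ of $\sR$ containing $\sR\cap S_1[0,L+1]$. Choose $L'$ with $\sR'\subset S_1[0,L'-1]$ and $L'\ge L+2$, and set $N=S_1[L,L']$.

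\medskip

\noindent\emph{Step 1: regularization.}
Let $\nu$ be a large integer. We replace $u$, and the psh parts of the admissible functions from which the $f_i$ are built, by their convolutions with a standard mollifier of radius $1/\nu$. We then form $G$, $f_i$, $P_j$, $\Phi$, $\mu$, $v_i$ and $q$ from these, using the same kernels and the same formulas. We keep the notation until the last step, with the convention that the sets $S_1$, $N$, $\sR$ and $\sR'$ remain the original ones. The new functions are smooth near $N$, and they converge uniformly there to the old ones as $\nu\to\infty$. Formulas \eqref{eq:derivative} and \eqref{eq:orth} remain exact, and we still have $G=u+\log|\zeta|$.

Let $\omega$ be the sum of $dd^c\Phi$ and $1/\nu$ times the Euclidean K\"ahler form. Since
$$dd^c\Phi\ge2\sum_j(i\,\partial P_j\wedge\dbar P_j+dd^cP_j),$$
the forms $dP_j$ and $dd^cP_j$ are bounded for the metric $\omega$. Here and below, norms of forms are taken with respect to $\omega$, and all bounds are independent of $L$ and $\nu$, provided that $\nu$ is large in terms of $L$.

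\medskip

\noindent\emph{Step 2: cut-off functions.}
Let $\sigma$ be a smooth nonincreasing function of $G$, equal to $1$ for $G\le-\frac12$ and to $0$ for $G\ge\frac12$. Let $\rho_L=\rho_0(\log|\zeta|-L)$, where $\rho_0$ is a fixed smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\chi_1$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,\eps/3]$ and to $0$ on $[2\eps/3,\infty)$. On a neighborhood of $N$ in $S_1$, set
$$\rho=\chi_1(q)\,\mathbf 1_{\sR'}+(1-\chi_1(q))\,\rho_L.$$
For $\nu$ large, the support of $\chi_1(q)$ lies in the relative interior of $\sR$, where $\mathbf 1_{\sR'}$ is locally constant. Hence $\rho$ is smooth. It equals $1$ for $\log|\zeta|\le L$, it equals $0$ for $\log|\zeta|>L'-1$, and it is locally constant where $q<\eps/3$. Therefore
$$\Theta=\dbar\sigma\wedge\dbar\rho\wedge\frac{d\zeta}\zeta$$
is a smooth $\dbar$-closed $(1,2)$-form with compact support in $N\cap\{q\ge\eps/3\}$.

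\medskip

\noindent\emph{Step 3: a family of integrals.}
Near the support of $\Theta$, consider the $(1,0)$-forms
$$\theta_0=2\,\partial G=2\,\partial u+\frac{d\zeta}\zeta,\qquad
\theta_1=\frac1q\sum_i\overline{v_i}\,\partial f_i,\qquad
\theta_s=(1-s)\theta_0+s\theta_1\quad(0\le s\le1).$$
By \eqref{eq:orth}, we have $\theta_1(Y)=0$, and $\theta_s(Z)=1$ for all $s$. The functions $q$ and $\overline{v_i}/q$ are smooth functions of the $Yf_i$ and $Zf_i$, whose values lie in a fixed compact set on which the denominators do not vanish. By Step 1, the forms $\dbar\sigma$, $\theta_s$ and $\dbar\theta_s$ are thus bounded on the support of $\Theta$, and
\begin{equation}\label{eq:rho}
|\dbar\rho|\le C\Big(1+\mathbf 1_{S_1[L,L+1]}\Big|\frac{d\zeta}\zeta\Big|\Big).
\end{equation}
Set
$$I(s)=\int\Theta\wedge\theta_s\wedge(\dbar\theta_s)^{n-1}.$$
The form $\frac{d\zeta}\zeta\wedge\theta_1\wedge(\dbar\theta_1)^{n-1}$ has bidegree $(n+1,n-1)$, and its contraction with $Y$ is zero. Since $Y$ does not vanish on $S_1$, we get
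$$I(1)=0.$$

\medskip

\noindent\emph{Step 4: the derivative of $I$.}
Set $\Xi_s=(\theta_1-\theta_0)\wedge(\dbar\theta_s)^{n-1}$. The derivative in $s$ of $\theta_s\wedge(\dbar\theta_s)^{n-1}$ differs from $n\,\Xi_s$ by a $\dbar$-exact form, and so $I'(s)=n\int\Theta\wedge\Xi_s$. Both $\Xi_s$ and $\theta_0-\frac{d\zeta}\zeta$ have zero contraction with $Z$, and hence their product vanishes. It follows that
$$I'(s)=n\int\dbar\sigma\wedge\dbar\rho\wedge\theta_0\wedge\Xi_s.$$
All the factors other than $\dbar\rho$ are bounded. Note that $|d\zeta/\zeta|^2\,\omega^{n+1}$ is a constant multiple of $\omega^n\wedge\beta$. By \eqref{eq:rho} and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:upper}
|I(0)|\le\int_0^1|I'(s)|\,ds\le C\int_N\omega^{n+1}+C\Big(\int_N\omega^{n+1}\Big)^{1/2}\Big(\int_{S_1[L,L+1]}\omega^n\wedge\beta\Big)^{1/2}.
\end{equation}

\medskip

\noindent\emph{Step 5: the value $I(0)$.}
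Write $I(0)=J+J'$, where $J$ and $J'$ are obtained by replacing $\rho$ with $\rho_L$ and with $\rho-\rho_L$ respectively. The form $(\rho-\rho_L)\dbar\sigma$ has compact support in $N$. By Stokes' formula,
$$J'=\pm\int(\rho-\rho_L)\,\dbar\sigma\wedge\frac{d\zeta}\zeta\wedge(\dbar\theta_0)^n.$$
We may replace $\frac{d\zeta}\zeta$ by $\theta_0$ here, since $\partial u\wedge(\dbar\partial u)^n=0$. Thus $|J'|\le C\int_N\omega^{n+1}$.

On the other hand, $\dbar\rho_L\wedge\frac{d\zeta}\zeta=\frac i2\,\rho_0'(\log|\zeta|-L)\,\beta$. For fixed $\zeta$, the function $\sigma$ has compact support in $B$. Stokes' formula on the slices $B\times\{\zeta\}$ gives
$$|J|=2^{n-1}\int_{\bC^*}\big|\rho_0'(\log|\zeta|-L)\big|\Big(\int_B\sigma\,(dd^cu)^n\Big)\beta.$$
For $\log|\zeta|\le L+1$ and $\nu$ large, we have $\sigma=1$ on a neighborhood of $0\in B$ that depends only on $L$. By \ref{say:MA}, the inner integral is then at least $m_0/2$. Since $\int|\rho_0'|\,\beta=4\pi$, we conclude that $|J|\ge m_0$.

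Combining this with \eqref{eq:upper}, we see that $m_0$ is bounded by the right hand side of \eqref{eq:upper}, with a larger constant. Now let $\nu\to\infty$. The measures $\omega^{n+1}$ and $\omega^n\wedge\beta$ converge weakly to $(dd^c\Phi)^{n+1}$ and $(dd^c\Phi)^n\wedge\beta$, where $\Phi$ is again the original function. The upper limits of their masses on a compact set are at most the masses of the limits. Together with the first estimate of Lemma \ref{lemma:mass}, this gives \eqref{eq:goal}, and Proposition \ref{prop:main} is proved.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:winding}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:winding}]
Choose an integer $K$ with $K\delta\ge4M$. Let $\eta>0$ be small; in particular we require that $\eta<\delta^2/e$ and $K\eta\le\frac1{2M}$. Let $f_1,\ldots,f_m$ and $\eps$ be given by Lemma \ref{lemma:detect}, applied to $\eta$ and to the compact set $\sK_K$ of Lemma \ref{lemma:T}. Note that $G\in\sK_K$.

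Let $p\in S_1$. By Lemma \ref{lemma:R}\,(2), there is $w$ with $|w|=\delta$ such that
$$G(p\cdot\exp(wY))-G(p)=-\log\big(1-\delta e^{G(p)}\big)\ge\delta/e>\eta.$$
Hence $\sum_i|Yf_i|^2>\eps$ on $S_1$, and Proposition \ref{prop:main} applies. Let $\sR_0$ be a connected component of $\sR$ on which $|\zeta|$ is unbounded.

Fix $p=(x,\zeta)\in\sR_0$, and write $\mu=\mu(p)$ and $r=e^{-G(p)}\in[1/e,e]$. Set $b=(1+|\mu|^2)^{-1/2}$, $a=b\mu$ and $V=aY+bZ$. Then $\|V\|=1$ and $\sum_i|Vf_i(p)|^2\le\eps$. Therefore
\begin{equation}\label{eq:inv}
|f(p\cdot\exp(wV))-f(p)|\le\eta\qquad\text{for }f\in\sK_K,\ |w|\le\delta.
\end{equation}

We first estimate $|\mu|$. Take $f=G$ and $|w|=\sqrt\eta$ in \eqref{eq:inv}. The translation part of $\exp(wV)$ is $aw+O(\eta)$. Using the first part of Lemma \ref{lemma:R}\,(2), we get
$$\frac{R(\phi_{aw\zeta}(x))}{|\zeta|}=r|e^{bw}|+O(\eta)=r+rb\operatorname{Re}w+O(\eta),$$
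with absolute implied constants. Taking the minimum over $|w|=\sqrt\eta$, and using the second part of the same statement, we find that $|a|=rb+O(\sqrt\eta)$. Since $|a|^2+b^2=1$, it follows that, for $\eta$ small enough,
\begin{equation}\label{eq:mu}
b\ge\frac14\qquad\text{and}\qquad\Big|\log\frac{|\mu|}r\Big|\le\frac1{2M}.
\end{equation}

Next we follow the flow of $V$. Let $|w|\le\delta$ and $g=\exp(wV)$. We have $T_g^{k+1}G(p)=(T_g^kG)(p\cdot g)$, and so \eqref{eq:inv} gives
$$|T_g^kG(p)-G(p)|\le k\eta\le1\qquad\text{for }0\le k\le K.$$
Set $p_0=p$ and $p_{k}=p_{k-1}\cdot g$. If $p_0,\ldots,p_{k-1}$ lie in $S_2$, then $p_k$ is defined and $T_g^kG(p)=G(p_k)$, because $\chi=1$ on $[-2,2]$. By induction, all the points $p_0,\ldots,p_K$ are defined and lie in $S_2$, and $|G(p_K)-G(p)|\le K\eta$. The point $p_K$ depends holomorphically on $w$, and for small $w$ it is the image of $p$ under the flow of $V$ at time $Kw$. Thus the integral curve of $V$ through $p$ exists on the closed disc of radius $K\delta$.

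Since $b\ge\frac14$, the integral curve of $Z+\mu Y=V/b$ through $p$ exists for $|w|\le M$, and $G$ stays within $\frac1{2M}$ of $G(p)$ along it. This curve is $w\mapsto(\gamma(w),\zeta e^w)$, where $\gamma$ solves \eqref{eq:gamma} with $\tau=\mu\zeta$. Hence
$$\Big|\log\frac{R(\gamma(w))}{r\,|\zeta e^w|}\Big|\le\frac1{2M},$$
and \eqref{eq:mu} gives the required inequalities. We take for $\Gamma$ the image of $\sR_0$ under the continuous map $p\mapsto(x,\mu(p)\zeta)$. It is connected, and $|\tau|$ is unbounded on it by \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cycle}]
Apply Theorem \ref{thm:winding} with $M+4$ in place of $M$. By semicompleteness, $\gamma$ is $2\pi i$-periodic on the rectangle $|\operatorname{Re}w|\le M$, $|\operatorname{Im}w|\le4$. It therefore defines a solution $y$ on the annulus $e^{-M}|\tau|\le|t|\le e^M|\tau|$. By Lemma \ref{lemma:R}\,(1), $y$ tends uniformly to $0$ as $|\tau|\to\infty$.

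Suppose that the core circle is null-homotopic in its leaf. Integrating the time form over a null-homotopy gives a continuous map from a disc to $\bC$ that extends the parametrization of the circle $|t|=|\tau|$. Its image contains the disc $|t|\le|\tau|$. By semicompleteness, $y$ then extends to a solution in $B$ on $|t|\le e|\tau|$. Thus $R(x)\ge(e-1)|\tau|$, whereas $R(x)\le e^{1/5}|\tau|$. This is a contradiction.
\end{proof}

We can now prove Theorem \ref{thm:main}. The connectedness of $\Gamma$ gives a uniform bound on the number of poles, through the Hankel determinants familiar from E.~E.~Levi's extension theorem (see \cite{siu}). The separatrix then appears as a bubble.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the linear part of $X$ is not nilpotent, then the second jet is nonzero. Moreover, if $\lambda$ is an eigenvalue of maximal modulus, then no $k\lambda$ with $k\ge2$ is an eigenvalue, and the classical theorem of Briot and Bouquet provides a smooth separatrix tangent to a corresponding eigenvector. From now on, we assume that the linear part is nilpotent.

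It suffices to find a nonzero solution $y$, defined for $|t|$ large, with values in a compact subset of $B$. Indeed, such a solution is holomorphic at $\infty$. Then $X(y(t))=y'(t)\to0$, so that $y(\infty)=0$, and $s\mapsto y(1/s)$ parametrizes a separatrix. If $y$ vanishes to order $k\ge1$ at $\infty$, then $X(y)=y'$ vanishes to order $k+1<3k$. So the second jet of $X$ is not zero.

\medskip

\noindent\emph{Step 1: a bound on the number of poles.}
Let $\sO\subset B\times\bC^*$ be the open set of pairs $(x,\tau)$ such that the solution $\gamma$ of \eqref{eq:gamma} is defined near the disc $|w|\le5$, with values in $B$. Let $\Gamma$ be given by Theorem \ref{thm:winding} for $M=5$, and let $\sO_0$ be the connected component of $\sO$ containing $\Gamma$.

Let $(x,\tau)\in\sO_0$. By property (P), $\gamma$ is a single-valued function of $z=e^w$ on the annulus $\{1/e\le|z|\le e\}$. We write it as $\sum_{k\in\mathbb Z}c_kz^k$, where the $c_k\in\bC^n$ depend holomorphically on $(x,\tau)$. A circle contained in a simply connected domain of $\bP^1$ bounds a disc in that domain. Hence this function extends meromorphically to at least one of the two closed discs
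$$D^-=\{|z|\le1\},\qquad D^+=\{|z|\ge1\}\cup\{\infty\}.$$
By Kronecker's theorem, its $i$-th coordinate extends to $D^\pm$ with at most $d$ poles, counted with multiplicity, if and only if the Hankel matrix $\big(c^{\,i}_{\pm(k+l+1)}\big)_{k,l\ge0}$ has rank at most $d$. The set of points of $\sO_0$ where this holds for all $i$ is thus closed and analytic. These countably many sets cover the connected manifold $\sO_0$, and by Baire's theorem one of them is all of $\sO_0$. We fix the corresponding disc $D\in\{D^-,D^+\}$ and the corresponding integer $d$.

Choose $(x_j,\tau_j)\in\Gamma$ with $|\tau_j|\to\infty$, and return to the time variable $t=\tau_jz$. We obtain meromorphic maps $y_j$ on $A_j\cup D_j$, where
$$A_j=\{|\tau_j|/e\le|t|\le e|\tau_j|\}\qquad\text{and}\qquad D_j=\tau_jD.$$
They are nonzero solutions on $A_j$, and $\sup_{A_j}|y_j|\to0$ by Lemma \ref{lemma:R}\,(1). View $y_j$ as a holomorphic map to $\bP^n$, equipped with the form $\omega_{FS}=dd^c\log(1+|x|^2)$. By Stokes' formula, the area of $y_j$ on $D_j$ is the sum of $2\pi$ times its intersection number with the hyperplane at infinity and of a boundary term. The latter tends to $0$ by Cauchy's inequalities in the variable $z$. Thus
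\begin{equation}\label{eq:area}
\int_{D_j}y_j^*\omega_{FS}\le2\pi nd+o(1).
\end{equation}

\medskip

\noindent\emph{Step 2: the limit.}
Suppose that, for some large $j$, we have $|y_j|<\frac12$ on $D_j\cap\bC$. Then $y_j$ is a solution on this set, by analytic continuation. If $D=D^+$, it is a solution of the desired kind. If $D=D^-$, then $R(x_j)\ge(e-1)|\tau_j|$, which contradicts $R(x_j)\le e^{1/5}|\tau_j|$.

So we may assume that for every $j$ there are points of $D_j\cap\bC$ where $|y_j|\ge\frac12$, poles included. Let $t_j$ be such a point at minimal distance from the circle $|t|=|\tau_j|$, and let $\ell_j$ be the radial segment joining $t_j$ to this circle. Then $|y_j(t_j)|=\frac12$, and $|y_j|\le\frac12$ on $\ell_j$. The length of $\ell_j$ tends to infinity, since $t_j\notin A_j$.

Let $U_j$ be the connected component of the set $\{t\in(A_j\cup D_j)\cap\bC:|y_j(t)|<\frac23\}$ that contains $A_j$. It contains $\ell_j$, and $y_j$ is a solution on $U_j$. Let $E_j$ be the set of points of $\overline{U_j}\cap\bC$ where $|y_j|=\frac23$. There is $r_0>0$, depending only on $X$, such that on the disc of radius $r_0$ centered at any point of $E_j$ the map $y_j$ is a solution with $\frac12<|y_j|<\frac56$. Such a disc lies in $D_j$. Since $|X|$ is bounded from below on $\{\frac12\le|x|\le\frac56\}$, the disc contributes at least a fixed positive amount to \eqref{eq:area}. Consequently, $E_j$ is covered by a bounded number of discs of radius $2r_0$.

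After passing to a subsequence, the distance from $t_j$ to the center of each of these discs either stays bounded or tends to infinity. Hence there is $r_1$ such that, for every $r_2>r_1$, the annulus $r_1\le|t-t_j|\le r_2$ is contained in $A_j\cup D_j$ and is disjoint from $E_j$ when $j$ is large. This annulus meets $\ell_j$, and so it is contained in $U_j$. By Montel's theorem, a subsequence of the maps $t\mapsto y_j(t_j+t)$ converges on $\{|t|>r_1\}$ to a solution $y$ with $|y|\le\frac23$.

Finally, $|X(x)|\le C|x|$ on $B$. By Gronwall's lemma, $|y_j|\ge\frac12e^{-C(r_1+1)}$ at the point of $\ell_j$ at distance $r_1+1$ from $t_j$. Thus $y$ is not identically zero, and Theorem \ref{thm:main} is proved.
\end{proof}

\begin{thebibliography}{GML92}

\bibitem[BB72]{baum_bott}
P.~Baum and R.~Bott, \emph{Singularities of holomorphic foliations}, J. Differential Geom. \textbf{7} (1972), 279--342.

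\bibitem[BT82]{bedford_taylor}
E.~Bedford and B.~A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem[Bot67]{bott}
R.~Bott, \emph{A residue formula for holomorphic vector-fields}, J. Differential Geom. \textbf{1} (1967), 311--330.

\bibitem[Bru03]{brunella}
M.~Brunella, \emph{Subharmonic variation of the leafwise Poincar\'e metric}, Invent. Math. \textbf{152} (2003), 119--148.

\bibitem[CS82]{camacho_sad}
C.~Camacho and P.~Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. (2) \textbf{115} (1982), 579--595.

\bibitem[Dem12]{demailly}
J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem[GR97]{ghys_rebelo}
\'E.~Ghys and J.~C. Rebelo, \emph{Singularit\'es des flots holomorphes. II}, Ann. Inst. Fourier (Grenoble) \textbf{47} (1997), 1117--1174.

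\bibitem[GML92]{gml}
X.~G\'omez-Mont and I.~Luengo, \emph{Germs of holomorphic vector fields in $\mathbf C^3$ without a separatrix}, Invent. Math. \textbf{109} (1992), 211--219.

\bibitem[Gui07]{guillot_halphen}
A.~Guillot, \emph{Sur les \'equations d'Halphen et les actions de $\mathrm{SL}_2(\mathbf C)$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 221--294.

\bibitem[Gui14]{guillot_kato}
A.~Guillot, \emph{Vector fields, separatrices and Kato surfaces}, Ann. Inst. Fourier (Grenoble) \textbf{64} (2014), 1331--1361.

\bibitem[Reb96]{rebelo}
J.~C. Rebelo, \emph{Singularit\'es des flots holomorphes}, Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 411--428.

\bibitem[RR13]{rr_sep}
J.~C. Rebelo and H.~Reis, \emph{Separatrices for $\mathbf C^2$-actions on $3$-manifolds}, Comment. Math. Helv. \textbf{88} (2013), 677--714.

\bibitem[RR14]{rr_unif}
J.~C. Rebelo and H.~Reis, \emph{Uniformizing complex ODEs and applications}, Rev. Mat. Iberoam. \textbf{30} (2014), 799--874.

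\bibitem[Siu74]{siu}
Y.-T. Siu, \emph{Techniques of extension of analytic objects}, Lecture Notes in Pure and Applied Mathematics, vol.~8, Marcel Dekker, New York, 1974.

\bibitem[Suz77]{suzuki}
M.~Suzuki, \emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 517--546.

\end{thebibliography}

\end{document}
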